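# Gaussian Test Channels Are Not Optimal for Gaussian Multiple Descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian test channels are optimal for the quadratic Gaussian multiple descriptions problem with two descriptions, and for the known solved cross-sections with more. This paper shows that they are not optimal for any number $L\ge3$ of descriptions, even in the symmetric problem with only individual and pairwise distortion constraints. The comparison covers the Venkataramani–Kramer–Goyal, Pradhan–Puri–Ramchandran, combinatorial message sharing and Sperner set coding regions. It allows Gaussian auxiliary vectors of any dimension, any block length, and time sharing.

We then consider receivers that get any $k$ or any $m$ descriptions, $k<m\le L$. We show that the symmetric Gaussian high-resolution rate is optimal if and only if $m=L$. Finally, we improve Ozarow's lower bound for pairwise receivers. When these receivers form a graph and their distortion tends to zero, we determine exactly which side distortions cost no excess rate. The answer is given by Lovász's theta function.

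## I. Introduction

In the multiple descriptions (MD) problem, a source is encoded into $L$ messages and must be reconstructed from whichever subset arrives. El Gamal and Cover [1] gave an achievable region for $L=2$. Ozarow [2] proved that for a Gaussian source under mean squared error (MSE) this region is complete, and that Gaussian test channels attain it. For other sources, Zhang and Berger (ZB) [3] enlarged the region with a common codeword. Brolin, Chen and Liu [4] recently showed that the ZB region is itself incomplete for a ternary source.

For $L\ge3$, progress has come from richer code structures. Venkataramani, Kramer and Goyal (VKG) [5] extended ZB. Pradhan, Puri and Ramchandran (PPR) [6] introduced binning for the symmetric problem, and Tian and Chen [7] improved their scheme. Viswanatha, Akyol and Rose [8] introduced combinatorial message sharing (CMS), which gives each subset of descriptions its own common codeword, and proved that it beats VKG for the Gaussian source. The Sperner set coding (SSC) region of Shirani and Pradhan [9] combines general sharing with general binning.

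For the Gaussian source these regions are customarily evaluated with Gaussian auxiliary variables, and the known converses support this practice. Gaussian variables are optimal in the following cases:

- individual and central receivers [10], [11];
- two symmetric levels, the upper one being the full set [12];
- the sum rate under tree-structured constraints [13];
- the cross-sections solved in [8].

They are also within 0.92 bit per description of the optimal symmetric rate [14]. Further lower bounds appear in [15]. One may therefore hope that Ozarow's theorem extends to three descriptions once the right arrangement of Gaussian codebooks is found.

We show that the Gaussian distribution is itself a source of loss.

1. For every $L\ge3$ there are achievable symmetric points outside the Gaussian evaluations of VKG, PPR, CMS and SSC (Theorem 2). For $L=3$ this happens at every side distortion $D\in[4/7,2/3)$, once the pair distortion is small. Against schemes without common codewords it happens at every $D<2/3$.
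2. The loss of symmetric Gaussian coding does not vanish at high resolution. It occurs for every pair of levels $k<m$ with $m<L$, that is, in every two-level case left open by [12] (Theorem 3).
3. We prove a new converse (Theorem 4) and characterize the side distortions that cost no excess rate (Theorem 5).

The gain has a simple cause. With two descriptions, the central receiver sees every variable that the code uses. With three descriptions and pairwise receivers, no receiver sees the three-way dependence. That dependence can keep the source Gaussian while the pair distributions move to cheaper, non-Gaussian ones.

Hermite perturbations of Gaussian laws were developed for channel coding by Abbe and Zheng [16]; see also Liu [17]. A second-variation argument, with a two-letter perturbation, also underlies [4]. Our coding step uses binning as in [6], and our converse uses Ozarow's noisy copy of the source. The main new ingredients are perturbations that no receiver can see, and a sharp lower bound valid for all the Gaussian schemes at once.

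Section II states the problem and the Gaussian benchmarks. Section III gives the coding theorem, and Section IV proves strict improvement. Section V contains the converse results.

## II. Formal Definitions and Prior Results

Logarithms are natural. We write $[j]=\{1,\dots,j\}$ and $U_S=(U_i)_{i\in S}$. The total correlation $C(U_S)$ is the relative entropy between the law of $U_S$ and the product of its marginals. We put
$$\varphi(t)=-\tfrac12\log(1-t^2).$$

The source $X^n$ is i.i.d. $\mathcal N(0,1)$. Description $M_i$ is a function of $X^n$ with at most $e^{nR_i}$ values. Receiver $S$ estimates $X^n$ from $M_S$ with MSE at most $D_S$ per letter. The rate-distortion region is the closure of the set of tuples so obtained.

### A. Two levels of receivers

Fix $1\le k<m\le L$ and put $\theta=m/k$. Let $R_{k,m,L}(D,d)$ be the least common rate at which any $k$ descriptions give distortion $D$ and any $m$ give distortion $d$. The *excess rate* is
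$$E_{k,m,L}(D)=\limsup_{d\downarrow0}\Big[mR_{k,m,L}(D,d)-\tfrac12\log\tfrac1d\Big].$$
It is nonnegative, and it is convex in $D$ by time sharing. For $(k,m)=(1,2)$ we write $R_L$ and $E_L$. Two quantities recur:
$$\rho(D)=1-\frac{LD}{L-1},\qquad B(D)=\frac{\theta-1}{2}\log\frac{1-k/L}{D}-\frac12\log\theta .$$

### B. Gaussian evaluations of the known regions

We enclose the Gaussian evaluations in a single region, which keeps only the ZB sum-rate condition for each pair.

**Definition 1.** A *Gaussian system* consists of a block length $n$, a time-sharing variable $Q$ independent of $X^n$, and vectors $Z_i$ and $V_{ij}=V_{ji}$ of arbitrary finite dimension. Given $Q$, these vectors are jointly Gaussian with $X^n$, and $V_{ij}$ is a linear function of $Z_i$ and also of $Z_j$. Put
$$nJ_{ij}=I(X^n;V_{ij}\mid Q)+I(Z_i;Z_j\mid V_{ij},Q).$$
The region $\mathcal{RD}_G$ is the closed convex hull of the tuples for which some Gaussian system satisfies, for all $i\ne j$,
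$$nD_i\ge \operatorname{mmse}(X^n\mid Z_i,Q),\qquad R_i+R_j\ge\tfrac12\log\tfrac1{D_{ij}}+J_{ij}. \tag{1}$$
The region $\mathcal{RD}_G^0$ is defined in the same way with all $V_{ij}$ constant.

Here $Z_i$ stands for everything decoded from description $i$, and $V_{ij}$ for the codewords that descriptions $i$ and $j$ share.

By the *Gaussian evaluation* of a region we mean the closure of the points obtained with jointly Gaussian auxiliary vectors, on source blocks of any length, with time sharing. Degenerate Gaussian choices are understood as limits of nonsingular ones.

**Proposition 1.** Let $L\ge3$.

(i) The Gaussian evaluations of VKG, CMS and SSC lie in $\mathcal{RD}_G$.

(ii) The Gaussian evaluation of PPR lies in $\mathcal{RD}_G^0$. For $k<m<L$, its points with distortions $D$ and $d$ at levels $k$ and $m$ satisfy
$$mR\ge\tfrac12\log\tfrac1d+B(D).$$

The proof is in Appendix B.

## III. Coding with Labels

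The scheme uses one fine quantizer. Each of its codewords carries $L$ label sequences, from which the coarse reconstructions are formed. For three descriptions, description $i$ contains the $i$th label sequence and a hash of the codeword index. A receiver with two descriptions uses the two labels to shorten the list of candidate codewords, and the two hashes to choose from the list. The only rate wasted is the mutual information between the two labels.

Call $(X,U_1,\dots,U_L)$ a *label distribution* if $X\sim\mathcal N(0,1)$ and the joint law is invariant under permutations of the $U_i$. Define
$$J(U)=C(U_{[m]})-\theta\,C(U_{[k]}).$$
This equals $\theta H(U_{[k]})-H(U_{[m]})$ whenever the discrete or differential entropies involved are finite. For $(k,m)=(1,2)$ it is $I(U_1;U_2)$.

**Theorem 1.** (i) Suppose the labels have a finite alphabet, and let $\Delta=\operatorname{mmse}(X\mid U_{[k]})$. For $0<d<1$ with $\frac12\log\frac1d\ge H(U_{[m]})$,
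$$mR_{k,m,L}\big(d+(1-d)\Delta,\ d\big)\le\tfrac12\log\tfrac1d+J(U).$$

(ii) Suppose the labels are real, $C(U_{[m]})<\infty$, and $\operatorname{mmse}(X\mid U_{[k]})\le D$ with $0<D<1$. Then $E_{k,m,L}(D)\le J(U)$.

*Proof.* Let $(X',U)$ have the label distribution. Write the source as $X=\sqrt{1-d}\,X'+\sqrt d\,\xi$, with $\xi$ an independent standard normal. Then $I(X;X',U)=\frac12\log\frac1d$. Fix $\epsilon>0$ and let $R_0=\frac12\log\frac1d+\epsilon$.

*Codebook generation.* Draw $e^{nR_0}$ independent entries $(x'^n,u_1^n,\dots,u_L^n)$ from the product law of $(X',U)$.

*Encoding.* Choose an entry that matches $X^n$, in the sense of Appendix A. Description $i$ carries a random bin index of $u_i^n$ at rate $r_1$, and a random bin index of the entry's number at rate $r_2$, where
$$r_1=\frac{H(U_{[k]})}k+\epsilon,\qquad r_2=\frac{R_0-H(U_{[m]})}m+\epsilon .$$
All binnings are independent.

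*Decoding.* A receiver $S$ of size $k$ recovers $u_S^n$ and applies $\sqrt{1-d}\,\mathbb E[X'\mid U_S]$ to each letter. A receiver $T$ of size $m$ recovers $u_T^n$, then the entry, and outputs $\sqrt{1-d}\,x'^n$.

Appendix A shows that these steps succeed. The distortions tend to $d+(1-d)\Delta$ and $d$. Letting $\epsilon\to0$ in $m(r_1+r_2)$ proves (i).

Part (i), with each label equal to a fine scalar quantization of $X$, shows that $E_{k,m,L}$ is finite on $(0,1)$. Being convex, it is continuous there.

For (ii), quantize all labels by one refining sequence of finite partitions that generates the Borel sets. The total correlations converge, and the mmse converges by martingale convergence. Part (i) then gives $E_{k,m,L}(D')\le J(U)$ for every $D'>D$. Continuity completes the proof. ∎

## IV. Strict Improvement

### A. Individual and pairwise receivers

**Theorem 2.** Let $L\ge3$, $0<D<1-1/L$ and $\rho=\rho(D)$.

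(i) $E_L(D)<\varphi(\rho)$.

(ii) If $D\ge\frac{2L-2}{2L+1}$, then every tuple in $\mathcal{RD}_G$ with $R_i=R$, $D_i=D$ and $D_{ij}=d$ satisfies
$$2R\ge\tfrac12\log\tfrac1d+\varphi(\rho). \tag{2}$$
For $\mathcal{RD}_G^0$, inequality (2) holds without the lower bound on $D$.

Hence, for each such $D$ there are $\eta,d_0>0$ such that, for all $d\le d_0$, every Gaussian scheme covered by (ii) needs rate at least $R_L(D,d)+\eta$.

*Remark 1.* Gaussian labels in Theorem 1 give exactly $\varphi(\rho)$. The whole improvement therefore comes from the change of distribution.

*Remark 2 (intuition).* Two positively correlated variables can keep their correlation at lower mutual information if both are skewed in the same direction. This would ordinarily skew their sum, which has to represent the Gaussian source. With three variables, the moment $\mathbb E[U_1U_2U_3]$ can cancel that skew without affecting any pair.

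*Proof of (i).* Let $\gamma$ be the centered Gaussian density on $\mathbb R^L$ with unit variances and all correlations equal to $\rho\in(0,1)$. For $U\sim\gamma$ put
$$X=\frac{U_1+\dots+U_L}{\sqrt{L(1+(L-1)\rho)}} .$$
Then $X\sim\mathcal N(0,1)$, $\mathbb E(X-\sqrt{1-D}\,U_i)^2=D$ and $I(U_1;U_2)=\varphi(\rho)$. Expectations and $L^2$ norms below refer to $\gamma$ unless marked otherwise.

Define the symmetric cubic form
$$G(\alpha)=(1+\rho^3)\sum_i\alpha_i^3+3(\rho+\rho^2)\sum_{i\ne j}\alpha_i^2\alpha_j-\tau\sum_{i<j<l}\alpha_i\alpha_j\alpha_l .$$
Since $L\ge3$, we can choose $\tau$ so that $G(1,\dots,1)=0$. For any $\tau$,
$$G(\alpha_1,\alpha_2,0,\dots,0)=(\alpha_1+\rho\alpha_2)^3+(\rho\alpha_1+\alpha_2)^3. \tag{3}$$

Let $g=-(G(\nabla)\gamma)/\gamma$, which is an odd symmetric polynomial, and let $\mathrm{He}(u)=u^3-3u$. Integration by parts gives
$$\mathbb E[g\,e^{\alpha\cdot U}]=G(\alpha)\,\mathbb E e^{\alpha\cdot U},\qquad \mathbb E[\mathrm{He}(U_i)e^{\alpha\cdot U}]=\operatorname{Cov}(U_i,\alpha\cdot U)^3\,\mathbb E e^{\alpha\cdot U}.$$
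First take $\alpha$ proportional to $(1,\dots,1)$, and then take $\alpha$ as in (3). Uniqueness of Laplace transforms yields
$$\mathbb E[g\mid X]=0,\qquad \mathbb E[g\mid U_1,U_2]=\mathrm{He}(U_1)+\mathrm{He}(U_2).$$

Consider the continuous quadratic form
$$\Lambda(f)=\|\mathbb E[f\mid U_1,U_2]\|^2-\|\mathbb E[f\mid U_1]\|^2-\|\mathbb E[f\mid U_2]\|^2$$
on $L^2(\gamma)$. Since $\|\mathrm{He}(U_1)\|^2=6$ and $\mathbb E[\mathrm{He}(U_2)\mid U_1]=\rho^3\mathrm{He}(U_1)$,
$$\Lambda(g)=12(1+\rho^3)-12(1+\rho^3)^2=-12\rho^3(1+\rho^3)<0 .$$

We need a bounded perturbation. Let $g_M$ be $g$ clipped to $[-M,M]$, and put $f=g_M-\mathbb E[g_M\mid X]$. Then $f$ is bounded, odd and symmetric, and $\mathbb E[f\mid X]=0$. As $M\to\infty$ we have $f\to g$ in $L^2$. Fix $M$ with $\Lambda(f)<0$.

For small $\epsilon$, $p=(1+\epsilon f)\gamma$ is a symmetric probability density. Under $p$ the variable $X$ is still exactly $\mathcal N(0,1)$, because $\mathbb E[f\mid X]=0$. All second moments are unchanged, because $f$ is odd. Hence the side distortion is still at most $D$.

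With subscripts denoting marginals,
$$I_p(U_1;U_2)=\mathbb E_p\log\frac{\gamma_{12}}{\gamma_1\gamma_2}+\mathsf D(p_{12}\|\gamma_{12})-\mathsf D(p_1\|\gamma_1)-\mathsf D(p_2\|\gamma_2).$$
The first term depends only on second moments, so it equals $\varphi(\rho)$. In the other terms, $p_S/\gamma_S=1+\epsilon\mathbb E[f\mid U_S]$. Expanding $(1+t)\log(1+t)$ gives
$$I_p(U_1;U_2)=\varphi(\rho)+\tfrac12\epsilon^2\Lambda(f)+O(\epsilon^3).$$
This is less than $\varphi(\rho)$ for small $\epsilon>0$, and Theorem 1(ii) applies. ∎

Part (ii) rests on the following bound.

**Lemma 1.** Let $0<\rho<1$ and $\lambda=\varphi'(\rho)=\rho/(1-\rho^2)$. Consider a Gaussian system whose per-letter side distortions have average $\bar D$. Suppose that $2L\lambda\le1$, or that all $V_{ij}$ are constant. Then
$$\operatorname*{avg}_{i\ne j}J_{ij}\ \ge\ \varphi(\rho)+\lambda\big(\rho(\bar D)-\rho\big). \tag{4}$$

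*Proof.* The right side is affine in $\bar D$, so we may condition on $Q$ and center all vectors. Write $X$ for $X^n$, and put
$$\mu_i=\mathbb E[X\mid Z_i],\qquad K_i=\mathbb E\mu_i\mu_i^T,\qquad K_{ij}=\mathbb E\mu_i\mu_j^T,\qquad K=\sum_iK_i .$$

*Step 1: the estimates must be correlated.* The vector $\sum_i\mu_i$ has cross-covariance $K$ with $X$. Its covariance is therefore at least $K^2$, so
$$\sum_{i\ne j}K_{ij}\succeq K^2-K.$$
Let $A$ equal $K^{-1}$ on the span of the eigenvectors of $K$ with eigenvalue above $1$, and $0$ on the orthogonal complement. Let $r$ be its rank. Then $0\preceq A\preceq I$, and
$$\operatorname{tr}A(K^2-K)\ge\operatorname{tr}K-n=n(L-1)\rho(\bar D).$$
Hence
$$L\operatorname*{avg}_{i\ne j}\operatorname{tr}(AK_{ij})\ge n\rho(\bar D). \tag{5}$$

The matrices $P_i=A^{1/2}K_iA^{1/2}$ sum to a projection of rank $r$. By Cauchy–Schwarz, $\sum_i\|P_i\|_F^2\ge r/L$. Thus
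$$\operatorname*{avg}_{i\ne j}\operatorname{tr}(AK_iAK_j)=\frac{r-\sum_i\|P_i\|_F^2}{L(L-1)}\le\frac r{L^2}. \tag{6}$$

*Step 2: the cost of correlation.* Fix $i\neq j$ and let $w=\mathbb E[X\mid V_{ij}]$. The residuals $\mu_i-w$ and $\mu_j-w$ are jointly independent of $V_{ij}$. Their covariances satisfy $\tilde K_i\preceq K_i$ and $\tilde K_j\preceq K_j$. We can write
$$K_{ij}=\operatorname{Cov}(w)+\tilde K_i^{1/2}\,\Gamma\,\tilde K_j^{1/2},$$
where the singular values $s_1\ge s_2\ge\cdots$ of $\Gamma$ are the canonical correlations of the residuals.

For the common part, either hypothesis of the lemma gives
$$I(X;V_{ij})=-\tfrac12\log\det(I-\operatorname{Cov}w)\ge\tfrac12\operatorname{tr}\operatorname{Cov}(w)\ge L\lambda\operatorname{tr}(A\operatorname{Cov}w). \tag{7}$$

For the residuals, data processing gives $I(Z_i;Z_j\mid V_{ij})\ge\sum_{l\le r}\varphi(s_l)$. The function $\varphi(s)$ is convex in $s^2$, and $s^2\ge2st-t^2$. Taking $t=\rho Lb$, we obtain for every real $b$
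$$\varphi(s)\ge\varphi(\rho)+\frac{s^2-\rho^2}{2(1-\rho^2)}\ge\varphi(\rho)-\frac{\lambda\rho}2+L\lambda sb-\frac{\lambda\rho}2L^2b^2 .$$

Apply this to $s_l$, with $b$ equal to the $l$th singular value $b_l$ of $F=\tilde K_j^{1/2}A\tilde K_i^{1/2}$. This matrix has rank at most $r$. Von Neumann's trace inequality gives $\sum_{l\le r}s_lb_l\ge\operatorname{tr}(\Gamma F)$. Also $\sum_l b_l^2\le\operatorname{tr}(AK_iAK_j)$. Adding (7),
$$nJ_{ij}\ge r\Big(\varphi(\rho)-\frac{\lambda\rho}2\Big)+L\lambda\operatorname{tr}(AK_{ij})-\frac{\lambda\rho}2L^2\operatorname{tr}(AK_iAK_j).$$

Averaging over pairs and using (5) and (6) gives
$$n\operatorname*{avg}_{i\ne j}J_{ij}\ge r\big(\varphi(\rho)-\lambda\rho\big)+n\lambda\rho(\bar D).$$
Since $\varphi(\rho)\le\lambda\rho$ and $r\le n$, this implies (4). ∎

*Proof of Theorem 2(ii).* The condition on $D$ is equivalent to $\rho\le1/(2L+1)$. It implies
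$$\lambda\le\frac{2L+1}{4L^2+4L}\le\frac1{2L}.$$
By Lemma 1, every tuple satisfying (1) also satisfies
$$\operatorname*{avg}_{i\ne j}\Big[R_i+R_j-\tfrac12\log\tfrac1{D_{ij}}\Big]\ge\varphi(\rho)+\lambda\Big(\rho\big(\operatorname*{avg}_iD_i\big)-\rho\Big).$$
This inequality defines a closed convex set, so it holds throughout $\mathcal{RD}_G$. At a symmetric tuple it is (2). For $\mathcal{RD}^0_G$ the lemma needs no restriction on $\rho$. ∎

The proof does not quantify the gain. The following explicit channel shows that, against $\mathcal{RD}^0_G$, it can be several percent of the excess rate.

**Example 1.** Let $f(x)=(x+\frac32)_+/\mathbb E(X+\frac32)_+$. Take binary labels, independent given $X$, with
$$\Pr(U_i=1\mid X=x)=\min\{1,pf(x)\}.$$
Put $a=\mathbb E[Xf(X)]\approx0.6102$ and $y=\mathbb E f(X)^2\approx1.3798$. As $p\to0$,
$$1-D\sim pa^2,\qquad I(U_1;U_2)\sim p^2(y\log y-y+1).$$
Therefore
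$$\frac{I(U_1;U_2)}{\varphi(1-D)}\to\frac{2(y\log y-y+1)}{a^4}\approx0.929.$$
These labels exist for every $L$, and $\rho(D)\to1-D$ as $L\to\infty$. For small $p$ and large $L$, they save about 7% of the Gaussian excess rate.

### B. Any two levels at high resolution

**Theorem 3.** Let $1\le k<m\le L$.

(i) If $m=L$, then $\lim_{D\to0}\,[E_{k,m,L}(D)-B(D)]=0$.

(ii) If $m<L$, then $\limsup_{D\to0}\,[E_{k,m,L}(D)-B(D)]<0$.

*Remark 3.* Gaussian labels attain $B(D)+o(1)$ in both cases, and by Proposition 1 the Gaussian PPR rate in case (ii) is never below $B(D)$. Part (i) also follows from Wang and Viswanath [12]. We include a short proof along the lines of [14].

*Proof.* Let $\Pi=\{w\in\mathbb R^L:\sum_i w_i=0\}$, and let $W$ have the standard Gaussian density $\gamma_\Pi$ on $\Pi$. The mean of any $j$ coordinates of $W$ has variance $v_j=1/j-1/L$. Use the labels
$$U_i=X+\sigma W_i,\qquad\sigma^2=D/v_k .$$
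A receiver of size $k$ averages its labels and obtains distortion $D$.

*Step 1: the rate.* Suppose the labels in $[m]$ are distributed like $X^*+\sigma W_i$, where $X^*$ is independent of $W$ with mean $0$ and variance $1$. For $j\le m$, split $U_{[j]}$ into its mean and its orthogonal part. These are independent, so
$$h(U_{[j]})=h(X^*+\sigma\sqrt{v_j}\,\xi)+\tfrac12\log j+\tfrac{j-1}2\log(2\pi e\sigma^2),$$
with $\xi$ an independent standard normal.

Let $\delta(v)$ be the relative entropy of $X^*+\sigma\sqrt v\,\xi$ from $\mathcal N(0,1+\sigma^2v)$. Substitution gives
$$J(U)=B(D)-\theta\,\delta(v_k)+\delta(v_m)+O(\sigma^2). \tag{8}$$
Gaussian labels have $\delta=0$, which proves achievability in (i).

*Step 2: the converse for $m=L$.* Let $Y^n$ be $X^n$ plus independent Gaussian noise of variance $z$. Han's inequality, conditioned on $Y^n$, gives
$$nLR\ge\theta\operatorname*{avg}_{|S|=k}H(M_S)\ge\theta\operatorname*{avg}_{|S|=k}I(M_S;Y^n)+H(M_{[L]}\mid Y^n).$$
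The Gaussian rate-distortion converse and data processing give
$$I(M_S;Y^n)\ge\tfrac n2\log\tfrac{1+z}{D+z},\qquad H(M_{[L]}\mid Y^n)\ge\tfrac n2\log\tfrac1d-\tfrac n2\log\tfrac{1+z}z.$$
With $z=D/(\theta-1)$ we get
$$E_{k,L,L}(D)\ge\tfrac12\log\frac z{(D+z)^\theta}=B(D).$$

*Step 3: hiding a non-Gaussian source.* Now let $m<L$. We construct a law in which the source is Gaussian, but every set of $m$ labels looks as if it came from a non-Gaussian $X^*$.

For $|T|=m$, let $\nu_T\in\Pi$ have coordinates $1$ on $T$ and $-m/(L-m)$ elsewhere. The operator
$$\mathcal D_T=\sigma\,\partial_x-\nu_T\cdot\nabla_w$$
annihilates every smooth function of $(x+\sigma w_i)_{i\in T}$. Let $\mathcal D$ be the product of all $N=\binom Lm\ge3$ of these commuting operators.

Fix a nonzero smooth compactly supported function $\chi$ on $\mathbb R$. Fix also a smooth, compactly supported, permutation-invariant probability density $\zeta$ on $\Pi$. Put
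$$b(x)=\chi(x)\cos(x/\sigma),\qquad q=\sigma^Nb^{(N)} .$$
With $\gamma$ now the standard normal density on $\mathbb R$, give $(X,W)$ the density
$$p(x,w)=\big(\gamma(x)+\epsilon q(x)\big)\gamma_\Pi(w)-\epsilon\,\mathcal D\big[b(x)\zeta(w)\big]. \tag{9}$$

For $\sigma\le1$, both $q$ and $\mathcal D[b\zeta]$ are uniformly bounded and supported in fixed compact sets. So $p>0$ and $\gamma+\epsilon q>0$ for all $\epsilon\le\epsilon_0$, with $\epsilon_0$ independent of $\sigma$. The law (9) is permutation invariant and has three further properties.

- **The source is Gaussian.** We have $\int\mathcal D[b\zeta]\,dw=q$, so $X$ has density $\gamma$.
- **No receiver of size $m$ sees the last term.** Integration by parts with $\mathcal D_T$ shows that this term has zero $U_T$-marginal. Thus $U_T$ is distributed as in Step 1, with $X^*$ of density $\gamma+\epsilon q$. Since $N\ge3$, this density has mean $0$ and variance $1$.
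- **The distortion is unchanged.** The density of $W$ differs from $\gamma_\Pi$ by an $N$th-order derivative of a multiple of $\zeta$. Its second moments are therefore the same.

*Step 4: the gain.* Uniformly in $x$,
$$q(x)=\chi(x)\cos(x/\sigma+N\pi/2)+O(\sigma).$$
Since $\chi$ is Lipschitz, the convolution of $q$ with $\mathcal N(0,\sigma^2v)$ is
$$q_v(x)=e^{-v/2}\chi(x)\cos(x/\sigma+N\pi/2)+O(\sigma).$$

Let $\gamma_v$ be the density of $\mathcal N(0,1+\sigma^2v)$. Then $|q_v/\gamma_v|\le\sup|q/\gamma|$, which is bounded uniformly in $\sigma$. Hence, uniformly in $\sigma$,
$$\delta(v)=\frac{\epsilon^2}2\int\frac{q_v^2}{\gamma_v}+O(\epsilon^3).$$
The same bound controls the tails of the integral. By the Riemann–Lebesgue lemma, the integral tends to $\kappa e^{-v}$ as $\sigma\to0$, where $\kappa=\frac12\int\chi^2/\gamma>0$.

From (8) and Theorem 1,
$$\limsup_{D\to0}\,[E_{k,m,L}(D)-B(D)]\le-\frac{\kappa\epsilon^2}2\big(\theta e^{-v_k}-e^{-v_m}\big)+O(\epsilon^3).$$
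The bracket is positive, because $v_k-v_m=(1-1/\theta)/k<\log\theta$. A small fixed $\epsilon$ proves (ii). ∎

## V. Converse Results and Points on the Boundary

The results of this section hold for all codes. For random vectors of length $n$, write $\langle A,A'\rangle=\frac1n\mathbb E[A\cdot A']$. Every code satisfies
$$n(R_i+R_j)\ge H(M_i,M_j)+I(M_i;M_j)\ge\tfrac n2\log\tfrac1{D_{ij}}+I(M_i;M_j). \tag{10}$$

Theorem 2 shows that the last term cannot be bounded below by the Gaussian formula for the correlation of the two estimates. The following weaker bound does hold.

**Lemma 2.** Let $\tilde X$ be a standard Gaussian vector of length $n$, independent of $Y$. Let $\mu_i=\mathbb E[\tilde X\mid M_i,Y]$, $a_i=\|\mu_i\|^2>0$ and $u_i=\mu_i/\sqrt{a_i}$. Then $\langle\tilde X,u_i\rangle=\sqrt{a_i}$, and
$$I(M_i;M_j\mid Y)\ge n\,\varphi\big(\sqrt{a_j}\,\langle u_i,u_j\rangle\big).$$

*Proof.* The first claim is the orthogonality principle.

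For the second, draw $X'$ from the conditional law of $\tilde X$ given $(M_j,Y)$, conditionally independently of $M_i$. Then $X'$ is standard Gaussian and independent of $Y$. Thus
$$I(M_i;M_j\mid Y)\ge I(M_i;X'\mid Y)=I(M_i,Y;X').$$
Put $t=\langle u_i,X'\rangle=\langle u_i,\mu_j\rangle$. The estimate $tu_i$ is a function of $(M_i,Y)$ and reproduces $X'$ with distortion $1-t^2$. The Gaussian rate-distortion converse gives the bound. ∎

### A. A lower bound for pairwise receivers

**Theorem 4.** For $0<D\le b\le1-1/L$ and every $d>0$,
$$2R_L(D,d)\ge\frac12\log\frac1d+\frac12\log\frac{b(1-b)}{D(1-D)}+\varphi\big(\sqrt{1-b}\,\rho(b)\big).$$

*Remark 4.* Dropping the last term and taking $b=\max\{D,\frac12\}$ gives Ozarow's bound in the limit $d\to0$. In that limit, the improvement is strict for all $L\ge3$ and $D<1-1/L$.

*Remark 5.* For $L=3$, take $b=1/3$. Together with Theorem 3, this gives
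$$\frac4{15}\le\liminf_{D\to0}De^{2E_3(D)}\le\limsup_{D\to0}De^{2E_3(D)}<\frac13 .$$
This is the constant in the high-resolution product $D\,d\,e^{4R}$. It lies strictly between the two-description value $1/4$ and the Gaussian value $1/3$.

*Proof.* Suppose $b>D$. Choose $z>0$ with $b=D(1+z)/(D+z)$, and let $Y$ be $X^n$ plus independent Gaussian noise of variance $z$. Put
$$\tilde X=\sqrt{\tfrac{1+z}z}\,\Big(X^n-\tfrac{Y}{1+z}\Big).$$
This vector is standard Gaussian and independent of $Y$.

A linear combination of $Y$ and the side reconstruction estimates $X^n$ with distortion at most $Dz/(D+z)$. Hence $a_i\ge1-b$ in Lemma 2, and
$$\Big\|\sum_iu_i\Big\|\ge\Big\langle\tilde X,\sum_iu_i\Big\rangle\ge L\sqrt{1-b}.$$
Some pair therefore has $\langle u_i,u_j\rangle\ge\rho(b)\ge0$. For that pair,
$$\begin{aligned}I(M_i;M_j)&=I(M_i;Y)+I(M_j;Y)-I(M_i,M_j;Y)+I(M_i;M_j\mid Y)\\&\ge n\log\frac{1+z}{D+z}-\frac n2\log\frac{1+z}z+n\varphi\big(\sqrt{1-b}\,\rho(b)\big).\end{aligned}$$
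The first two terms sum to $\frac n2\log\frac{b(1-b)}{D(1-D)}$. Now apply (10).

For $b=D$, use the same argument with $Y$ constant and $\tilde X=X^n$. ∎

### B. Side distortions that cost no excess rate

Let the pairwise receivers be the edges of a graph $\mathcal G$ on $[L]$. Call $(D_1,\dots,D_L)\in(0,1)^L$ *free* if, as $d\to0$, there are achievable tuples with
$$R_i\le\tfrac14\log\tfrac1d+o(1),$$
side distortions at most $D_i+o(1)$, and distortion at most $d$ on every edge.

**Theorem 5.** The vector $(D_i)$ is free if and only if there are unit vectors $x,u_1,\dots,u_L$ in a Euclidean space with
$$\langle u_i,u_j\rangle=0\ \text{ on every edge},\qquad\langle x,u_i\rangle^2\ge1-D_i\ \text{ for every }i .$$
In particular, a common side distortion $D$ is free if and only if
$$D\ge1-1/\vartheta(\bar{\mathcal G}),$$
where $\vartheta(\bar{\mathcal G})$ is the Lovász number [18] of the complementary graph.

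*Remark 6.* The threshold is $1/2$ for a star, the pattern studied in [8]. It is $1-1/\sqrt5$ for the pentagon and $1-1/L$ for the complete graph. The triangle gives the exact high-rate limit, $2/3$, of the side distortion in the no two-description excess rate problem of [7]. For $L\ge3$, Theorem 2(i) thus applies exactly when the excess rate is positive.

*Proof.* Suppose $(D_i)$ is free. Take codes approaching the stated tuples, and apply Lemma 2 with $Y$ constant. We have $a_i\ge1-D_i-o(1)$. By (10), $I(M_i;M_j)/n\to0$ on every edge, so $\langle u_i,u_j\rangle\to0$ there. A subsequential limit of the Gram matrices of $(X^n,u_1,\dots,u_L)$ gives the required vectors.

Conversely, take inner products of $x,u_1,\dots,u_L$ with a standard Gaussian vector. This gives a source and labels that are independent on every edge, with $\operatorname{mmse}(X\mid U_i)\le D_i$. Quantizing the labels preserves this independence.

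Use the code of Theorem 1, now sending label $i$ at rate $H(U_i)+\epsilon$ and its index bin at rate $R_0/2-H(U_i)+\epsilon$. The latter is positive for small $d$. On an edge the two index bins have total rate $R_0-H(U_i,U_j)+2\epsilon$. This suffices by the index decoding step of Appendix A, which does not use symmetry. Let $\epsilon\to0$, and refine the quantization slowly as $d\to0$.

The last assertion is Lovász's definition of $\vartheta$. ∎

## VI. Conclusion

The optimality of Gaussian test channels in Ozarow's theorem does not extend to three descriptions. It fails in the symmetric problem, and neither message sharing, binning nor block processing restores it. For two symmetric levels at high resolution, the symmetric Gaussian rate is optimal exactly when the upper level is the full set of descriptions.

We have not determined the optimal rate. Nor do we claim that SSC with unrestricted auxiliary variables is incomplete for this problem, and Proposition 1 does not address the additional coset-code layers of [9]. For $D<(2L-2)/(2L+1)$, our separation is proved only against Gaussian schemes without common codewords. Finding the best label distribution, and deciding whether block labels improve on it, are the natural next questions.

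## References

[1] A. El Gamal and T. M. Cover, "Achievable rates for multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[2] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, 1980.

[3] Z. Zhang and T. Berger, "New results in binary multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[4] C. Brolin, J. Chen and Y. Liu, "On the tightness of the Zhang–Berger region for two-description coding," arXiv:2612.16425, 2026.

[5] R. Venkataramani, G. Kramer and V. K. Goyal, "Multiple description coding with many channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[6] S. S. Pradhan, R. Puri and K. Ramchandran, "n-channel symmetric multiple descriptions," Parts I and II, *IEEE Trans. Inf. Theory*, vol. 50, 2004, and vol. 51, 2005.

[7] C. Tian and J. Chen, "New coding schemes for the symmetric K-description problem," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

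[8] K. Viswanatha, E. Akyol and K. Rose, "Combinatorial message sharing and a new achievable region for multiple descriptions," arXiv:1512.01749, 2015.

[9] F. Shirani and S. S. Pradhan, "An achievable rate-distortion region for multiple descriptions source coding based on coset codes," arXiv:1602.01911, 2016.

[10] H. Wang and P. Viswanath, "Vector Gaussian multiple description with individual and central receivers," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[11] J. Chen, "Rate region of Gaussian multiple description coding with individual and central distortion constraints," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[12] H. Wang and P. Viswanath, "Vector Gaussian multiple description with two levels of receivers," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[13] Y. Xu, J. Chen and Q. Wang, "The sum rate of vector Gaussian multiple description coding with tree-structured covariance distortion constraints," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

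[14] C. Tian, S. Mohajer and S. N. Diggavi, "Approximating the Gaussian multiple description rate region under symmetric distortion constraints," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[15] L. Song, S. Shao and J. Chen, "A lower bound on the sum rate of multiple description coding with symmetric distortion constraints," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[16] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," arXiv:1002.2271, 2010.

[17] J. Liu, "Stability of the Gaussian stationary point in the Han–Kobayashi region for Z-interference channels," arXiv:2209.00163, 2022.

[18] L. Lovász, "On the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

## Appendix A: Error Bounds in Theorem 1

*Encoding.* An entry *matches* $x^n$ if three conditions hold:

- its labels are jointly strongly typical, with a tolerance small in terms of $\epsilon$;
- $|x'^n|^2\le2n$;
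- every intended reconstruction has squared error per letter at most its target plus $\epsilon$.

Under the product law of $(X,X',U)$, a match has probability tending to $1$. So does the event that the information density is at most $n(R_0-\epsilon/2)$. The usual random covering bound then shows that the probability of finding no match is at most $o(1)+\exp(-e^{n\epsilon/2})$.

*Decoding the labels.* Let $|S|=k$ and $\emptyset\ne A\subseteq S$. By symmetry and submodularity, $H(U_{[j]})$ is concave in $j$. Hence
$$H(U_A\mid U_{S\setminus A})\le|A|\,H(U_{[k]})/k.$$
At most $e^{n(H(U_A\mid U_{S\setminus A})+\epsilon/2)}$ typical label tuples differ from the true one exactly on $A$. Each has the same bin indices with probability $e^{-n|A|r_1}$. The error probability therefore vanishes. A receiver of size $m$ recovers its labels through its subsets of size $k$.

*Decoding the index.* Let $|T|=m$ and fix a typical $u_T^n$. The number of entries carrying these labels is binomial, with mean at most
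$$\nu=e^{n(R_0-H(U_T)+\epsilon)}\ge e^{n\epsilon}.$$
It exceeds $2\nu$ with probability at most $e^{-\nu/3}$. By a union bound, all these counts are at most $2\nu$ with probability tending to $1$.

The binning is independent of the codebook and of the chosen entry. A wrong entry therefore survives with probability at most $2\nu e^{-nmr_2}\le2e^{-n\epsilon}$.

*Distortion.* Decoders output zero if they find no unique candidate, or if the decoded entry has $|x'^n|^2>2n$. All outputs then have norm $O(\sqrt n)$. By Cauchy–Schwarz, the error events add $o(1)$ to each distortion. Finally, fix a codebook and binning with small total error probability. ∎

## Appendix B: Proof of Proposition 1

We write $X$ for the source block, multiply rates by its length $n$, and suppress the conditioning on $Q$.

For part (i), let $Z_1$, $Z_2$ and $Z_{12}$ collect the variables decoded at receivers $\{1\}$, $\{2\}$ and $\{1,2\}$. Let $V$ collect those in both $Z_1$ and $Z_2$. It suffices to show
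$$n(R_1+R_2)\ge h(Z_1)+h(Z_2)+h(Z_{12})-h(Z_1,Z_2)-h(Z_{12}\mid X)-h(V\mid X), \tag{11}$$
where repeated variables are listed once. Indeed, the right side equals
$$I(X;Z_{12})+I(X;V)+I(Z_1;Z_2\mid V),$$
and $I(X;Z_{12})\ge\frac n2\log\frac1{D_{12}}$. Other pairs are treated in the same way.

**1) CMS and VKG.** In [8, Theorem 1], each nonempty $\mathcal K\subseteq[L]$ has an auxiliary rate, and $R_i$ is the total rate of the family $\mathcal Q_i=\{\mathcal K:i\in\mathcal K\}$. For each upward-closed family $\mathcal Q$, the total rate is at least
$$\sum_{Y}h(Y\mid\text{parents of }Y)-h(\text{all these }Y\mid X).$$
Here $Y$ ranges over the shared variables indexed by $\mathcal Q$, and over the base and refinement variables indexed by nonempty subsets of $\{i:\{i\}\in\mathcal Q\}$.

The sum $R_1+R_2$ is the rate of $\mathcal Q_1\cup\mathcal Q_2$ plus that of $\mathcal Q_1\cap\mathcal Q_2$. The variables of these two families are $Z_{12}$ and $V$.

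Add the two constraints. The conditional entropies regroup into those of $\mathcal Q_1$, those of $\mathcal Q_2$, and that of the refinement variable for $\{1,2\}$. By the chain rule, these groups are at least $h(Z_1)$, $h(Z_2)$ and $h(Z_{12})-h(Z_1,Z_2)$. This gives (11). VKG is a special case of CMS.

**2) SSC.** In [9, Section IV], codebook $c$ has a variable $U_c$ and a rate $r_c$. It has a bin rate $r_{c,i}\ge0$ in description $i$, with $nR_i=\sum_cr_{c,i}$. For a set $\mathcal A$ of codebooks put
$$x(\mathcal A)=\sum_{c\in\mathcal A}\big(h(U_c)-r_c\big).$$
The covering constraints are $x(\mathcal A)\le h(U_{\mathcal A}\mid X)$.

Let $\mathcal A_S$ be the set of codebooks decoded at $S$, and let $\mathcal A'_S$ be the set decoded at proper subsets of $S$. The packing constraints include
$$\sum_{c\in\mathcal A_S\setminus\mathcal A_S'}\ \sum_{i\in S}r_{c,i}\ \ge\ h(U_{\mathcal A_S})-h(U_{\mathcal A'_S})-x(\mathcal A_S\setminus\mathcal A_S').$$
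Add these for $S=\{1\}$, $\{2\}$ and $\{1,2\}$. No bin rate is counted twice. The $x$ terms sum to $x(\mathcal A_{12})+x(\mathcal A_1\cap\mathcal A_2)$, and the covering constraints give (11).

**3) PPR.** The scheme [6], [14] uses variables $Y_{\alpha,i}$, for layers $\alpha<L$ and descriptions $i$, and a final variable $Y_L$. Their joint law with $X$ is invariant under permutations of the descriptions. A receiver $S$ of size $\alpha<L$ uses $Y_{[\alpha],S}$. Put
$$H_\alpha(j)=\tfrac1j\,h(Y_{\alpha,[j]}\mid Y_{[\alpha-1],[j]}).$$
The rate is
$$nR=\sum_{\alpha<L}H_\alpha(\alpha)+\tfrac1LI(X;Y_L\mid Y_{[L-1],[L]})-\tfrac1Lh(Y_{[L-1],[L]}\mid X).$$

By Han's inequality and conditioning, $H_\alpha(j)$ is nonincreasing in $j$. Replace $H_\alpha(\alpha)$ by $H_\alpha(k)$ for $\alpha\le k$, by $H_\alpha(m)$ for $k<\alpha\le m$, and by $H_\alpha(L)$ for $\alpha>m$. After subtracting their share of the last term, the layers above $m$ contribute a nonnegative amount.

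Han's inequality also gives $\frac1Lh(Y_{[m],[L]}\mid X)\le\frac1mh(Y_{[m],[m]}\mid X)$. With $Z_i=Y_{[k],i}$, we obtain
$$nmR\ge I(X;Y_{[m],[m]})+\theta h(Z_{[k]})-h(Z_{[m]}). \tag{12}$$
The first term is at least $\frac n2\log\frac1d$. For $(k,m)=(1,2)$ the rest is $I(Z_1;Z_2)$, which proves containment in $\mathcal{RD}_G^0$.

For general $k<m$ it remains to show that $\theta h(Z_{[k]})-h(Z_{[m]})\ge nB(D)$. Since $B$ is convex and decreasing, we may fix $Q$ and take $nD=\operatorname{mmse}(X\mid Z_{[k]})$.

Apply one invertible linear map to every $Z_i$, chosen so that
$$\operatorname{Cov}(Z_1)-\operatorname{Cov}(Z_1,Z_2)=I,\qquad\operatorname{Cov}(Z_1,Z_2)=\operatorname{diag}(t_l),\qquad t_l>-1/L .$$
Then $\theta h(Z_{[k]})-h(Z_{[m]})=\sum_l\psi(t_l)$, where
$$\psi(t)=\tfrac\theta2\log(1+kt)-\tfrac12\log(1+mt).$$
Bernoulli's inequality gives $\psi\ge0$. Since $1+mt\le\theta(1+kt)$, we also have
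$$\psi(t_l)\ge B(\beta_l),\qquad \beta_l=\frac{1-k/L}{1+kt_l}.$$

Let $c_l$ be the covariance of $X$ with the $l$th coordinate of $Z_1$. The covariance of $\mathbb E[X\mid Z_{[j]}]$ is $\sum_l\frac j{1+jt_l}c_lc_l^T$. For $j=L$ it is at most $I$. Hence the weights
$$\omega_l=\frac{L|c_l|^2}{1+Lt_l}$$
satisfy $\omega_l\le1$ and $\sum_l\omega_l\le n$. For $j=k$, taking traces gives
$$nD=\sum_l\omega_l\beta_l+\Big(n-\sum_l\omega_l\Big).$$
Finally, $B(1)\le0$ and $B$ is convex, so
$$\sum_l\psi(t_l)\ge\sum_l\omega_lB(\beta_l)+\Big(n-\sum_l\omega_l\Big)B(1)\ge nB(D).$$
Together with (12), this completes the proof. ∎
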